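# A short proof of the Banica–Nechita theorem on Weyl matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica and Nechita showed that, in the Weyl matrix model of the quantum permutation group $S_{n^2}^+$, the main character has the law of $|\mathrm{Tr}\,x|^2$ for a Haar unitary $x\in U_n$. This holds for every convolution power of the model trace and for the Haar state of the Hopf image. We derive it from an inclusion between two subspaces of $M_n^{\otimes p}$. The proof is self-contained and uses no Fourier transform, cocycle computation or ergodic theorem. It also gives Banica's later theorem that the model is stationary.

## 1. The theorem

Write $\mathrm{Tr}$ for the trace and $\mathrm{tr}$ for the normalized trace. Give $M_n=M_n(\mathbb C)$ the inner product $\langle a,b\rangle=\mathrm{tr}(a^*b)$. Let $\mathrm{Proj}(\xi)$ be the orthogonal projection onto $\mathbb C\xi$, and put $N=n^2$.

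**Weyl matrices.** Let $H$ be an abelian group of order $n$, and let $G=H\times\widehat H$. In terms of matrix units, the Weyl matrices are
$$W_{(i,\alpha)}=\sum_{s\in H}\alpha(s)\,e_{s,s+i}\in U_n .$$
They satisfy $W_{(i,\alpha)}W_{(j,\beta)}=\beta(i)W_{(i+j,\alpha\beta)}$, and all but the identity have trace zero. We write $G$ multiplicatively, with unit $e$. We use only that $G$ is abelian and that

> **(W)** the unitaries $(W_g)_{g\in G}$ form an orthonormal basis of $M_n$, with $W_e=I$ and $W_gW_h\in\mathbb T\,W_{gh}$.

**The model.** Wang's algebra $A=C(S_N^+)$ [10] is the universal C\*-algebra generated by projections $w_{gh}$, for $g,h\in G$, whose sum along each row and each column is $1$. Its comultiplication, counit and antipode are given by
$$\Delta(w_{gh})=\sum_k w_{gk}\otimes w_{kh},\qquad \varepsilon(w_{gh})=\delta_{gh},\qquad S(w_{gh})=w_{hg}.$$
Here $\Delta$ and $\varepsilon$ are \*-homomorphisms and $S$ is a \*-antihomomorphism. The *main character* is $\chi=\sum_g w_{gg}$.

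Let $E\subset U_n$ be a closed subgroup containing every $W_g$, with Haar probability measure $dx$. The main case is $E=U_n$. For $x\in E$, each row and each column of the array $(W_gxW_h^*)_{g,h}$ is an orthonormal basis of $M_n$. Hence there is a representation
$$\pi:A\to C(E,\mathcal L(M_n)),\qquad \pi(w_{gh})(x)=\mathrm{Proj}(W_gxW_h^*).$$
The target has the faithful tracial state $\tau(f)=\frac1N\int_E\mathrm{Tr}f(x)\,dx$. Put $\varphi=\tau\circ\pi$.

**The laws.** Convolution of states is $\psi*\psi'=(\psi\otimes\psi')\Delta$. For $r\ge1$, let $\mu^r$ be the law of $\chi$ in the state $\varphi^{*r}$.

The *Hopf image* of $\pi$ [3] is the smallest quotient of $A$ through which $\pi$ factors and to which $\Delta,\varepsilon,S$ descend. Its *Haar state* is the unique state $\psi$ on it with
$$(\mathrm{id}\otimes\psi)\Delta=(\psi\otimes\mathrm{id})\Delta=\psi(\cdot)1.$$
Let $\mu$ be the law of the image of $\chi$ in this state. The quotient map intertwines the comultiplications, so $\mu^r$ may equally be defined on the Hopf image, as it is in [7].

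**Theorem.**

*(a) For every $r\ge1$, the measure $\mu^r$ is the law of $|\mathrm{Tr}\,x|^2$, with $x$ Haar distributed in $E$.*

*(b) The Hopf image is $\pi(A)$, and its Haar state is the restriction of $\tau$. Hence $\mu=\mu^1$.*

The function $|\mathrm{Tr}\,x|^2$ is the character of the conjugation action on $M_n$. So for $E=U_n$, the measure $\mu$ is the law of the main character of $PU_n$.

## 2. Previous proofs and what is new

For $n=2$ the model is due to Banica and Moroianu [6], and Banica and Collins [4] proved that it is faithful. For general $n$, I know of two earlier proofs.

1. **Banica and Nechita** [7, Theorem 4.3] proved (a) and $\mu=\mu^1$ for $E=U_n$. They identify $\mu^r$ with the spectral law of a random Gram matrix of size $n^{2r}$. They then compute its entries and diagonalize it by a $2r$-fold Fourier transform.

2. **Banica** [1, Theorem 4.3] proved (b), called *stationarity*, for all $E$. He shows that the moment matrix $T$ defined below satisfies $T^2=T$. The proof expands $T^2$ in matrix entries and cocycle phases and resums it, over about a dozen multi-index formulas. The law then follows by computing $\mathrm{Tr}\,T$; see [2, Chapter 15].

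Both proofs reach the Haar state through the Cesàro limit theorem of Banica–Franz–Skalski [5] and Simeng Wang [11].

The contribution here is the proof, not the statement. It starts from a factorization $T=R^*PR$, where $P$ projects onto the $E$-invariant tensors. For $n=2$ this factorization is due to Banica and Collins [4, Proposition 2.2]. They continue by computing $R^*R$, with the same count as in Step 2 below. They then use noncrossing partitions, Kreweras complements and a Catalan dimension count that is special to $n=2$.

The new step is to multiply in the other order. The operator $RR^*$ is a coordinate projection in the Weyl basis, and its range contains every invariant tensor. Thus
$$PRR^*=P.$$
This identity gives both $T^2=T$ and the value of $\mathrm{Tr}\,T$, so it replaces the main computation in each earlier proof. The Cesàro limit theorem is replaced by the direct check in Section 4.

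## 3. Proof of (a)

Fix $p\ge1$, and read the index $t$ modulo $p$. For $\mathbf g,\mathbf h\in G^p$, put
$$w_{\mathbf{gh}}=w_{g_1h_1}\cdots w_{g_ph_p},\qquad T_{\mathbf{gh}}=\varphi(w_{\mathbf{gh}}).$$
Since $\Delta(w_{\mathbf{gh}})=\sum_{\mathbf k}w_{\mathbf{gk}}\otimes w_{\mathbf{kh}}$ and $\chi^p=\sum_{\mathbf g}w_{\mathbf{gg}}$, we have
$$\varphi^{*r}(w_{\mathbf{gh}})=(T^r)_{\mathbf{gh}},\qquad \varphi^{*r}(\chi^p)=\mathrm{Tr}(T^r).\tag{1}$$

Let $\rho(x)$ be the unitary operator on $M_n^{\otimes p}$ that conjugates each factor by $x$. Its trace is $|\mathrm{Tr}\,x|^{2p}$. The average $P=\int_E\rho(x)\,dx$ is the orthogonal projection onto the invariant tensors, and $P\rho(y)=P$ for $y\in E$.

Define $R:\mathbb C^{G^p}\to M_n^{\otimes p}$ on the standard basis by
$$R\,\delta_{\mathbf g}=N^{-1/2}\,\xi_{\mathbf g},\qquad \xi_{\mathbf g}=\bigotimes_{t=1}^pW_{g_{t+1}}^*W_{g_t}.$$

**Step 1: $T=R^*PR$.** For unit vectors $a_1,\dots,a_p$,
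$$\mathrm{Tr}\big(\mathrm{Proj}(a_1)\cdots\mathrm{Proj}(a_p)\big)=\prod_t\langle a_t,a_{t+1}\rangle .$$
Take $a_t=W_{g_t}xW_{h_t}^*$. By cyclicity of the trace,
$$\langle a_t,a_{t+1}\rangle=\big\langle W_{g_{t+1}}^*W_{g_t},\;x\,W_{h_{t+1}}^*W_{h_t}\,x^*\big\rangle .$$
The product over $t$ is $\langle\xi_{\mathbf g},\rho(x)\xi_{\mathbf h}\rangle$. Dividing by $N$ and integrating over $E$ gives $T_{\mathbf{gh}}=\langle R\delta_{\mathbf g},PR\delta_{\mathbf h}\rangle$.

**Step 2: $RR^*$ is a coordinate projection.** The tensors $W_{\mathbf k}=W_{k_1}\otimes\cdots\otimes W_{k_p}$ form an orthonormal basis of $M_n^{\otimes p}$. Call $\mathbf k$ *closed* if $k_p\cdots k_1=e$.

By (W), $\xi_{\mathbf g}\in\mathbb T\,W_{\mathbf k}$ with $k_t=g_{t+1}^{-1}g_t$, and this $\mathbf k$ is closed. Each closed $\mathbf k$ comes from exactly $N$ tuples $\mathbf g$, one for each choice of $g_1$. Therefore
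$$RR^*=\frac1N\sum_{\mathbf g}\mathrm{Proj}(\xi_{\mathbf g})=\sum_{\mathbf k\text{ closed}}\mathrm{Proj}(W_{\mathbf k}).$$

**Step 3: $PRR^*=P$.** By Step 2, it suffices to show that $PW_{\mathbf k}=0$ when $\mathbf k$ is not closed. In that case $M=W_{k_p}\cdots W_{k_1}$ is not a scalar matrix, so it fails to commute with some basis element $W_g$.

Since $G$ is abelian, $W_gW_{k_t}W_g^*=\lambda_tW_{k_t}$ for some scalars $\lambda_t$. Their product $\lambda$ satisfies $W_gMW_g^*=\lambda M$, so $\lambda\ne1$. Since $W_g\in E$,
$$PW_{\mathbf k}=P\rho(W_g)W_{\mathbf k}=\lambda\,PW_{\mathbf k},$$
and hence $PW_{\mathbf k}=0$.

**Conclusion.** Steps 1 and 3 give
$$T^2=R^*(PRR^*)PR=T,\qquad \mathrm{Tr}\,T=\mathrm{Tr}(PRR^*)=\mathrm{Tr}\,P.$$
By (1), for all $p,r\ge1$,
$$\varphi^{*r}(\chi^p)=\mathrm{Tr}\,P=\int_E|\mathrm{Tr}\,x|^{2p}\,dx .$$
Compactly supported measures on $\mathbb R$ are determined by their moments, so (a) follows. ∎

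## 4. Proof of (b)

This part is a standard argument about idempotent states; compare [8] and [1, Theorem 1.7]. We give it in full.

By Section 3, $T=T^2=T^*$ for every $p$. The words $w_{\mathbf{gh}}$ of all lengths span a dense subspace of $A$, and $S(w_{\mathbf{gh}})=w_{\mathbf{hg}}^*$. Together with (1), this gives
$$\varphi*\varphi=\varphi,\qquad \varphi\circ S=\varphi .$$

**The structure maps descend to $\pi(A)$.** Suppose that $\pi(a)=0$.

- We have $(\tau\otimes\tau)(\pi\otimes\pi)\Delta(a^*a)=\varphi(a^*a)=0$. The state $\tau\otimes\tau$ on matrix-valued functions on $E\times E$ is faithful, so $(\pi\otimes\pi)\Delta(a)=0$.
- We have $\varphi(S(a)^*S(a))=\varphi(S(aa^*))=\varphi(aa^*)=0$, so $\pi(S(a))=0$.
- At $x=I$, the operator $\pi(w_{gh})(I)=\mathrm{Proj}(W_gW_h^*)$ sends the vector $I\in M_n$ to $\delta_{gh}I$. Hence $\pi(a)(I)$ sends it to $\varepsilon(a)I$, and so $\varepsilon(a)=0$.

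Since $\pi(A)$ is the smallest of all quotients through which $\pi$ factors, it is the Hopf image.

**The state $\tau$ is invariant.** Let $U=(\pi(w_{\mathbf{gh}}))_{\mathbf g,\mathbf h\in G^p}$. This matrix is unitary, being the $p$-th tensor power of the unitary matrix $(\pi(w_{gh}))$. Applying $\tau$ entrywise, we have $\tau(U)=\tau(U^*)=T$. Thus $X=UT-T$ satisfies
$$\tau(X^*X)=T\,\tau(2-U-U^*)\,T=T(2-2T)T=0 .$$
By faithfulness, $UT=T$. It follows that $U^*T=T$, and taking adjoints gives $TU=T$. Read entrywise, $UT=T=TU$ says that
$$(\mathrm{id}\otimes\tau)\Delta(b)=\tau(b)1=(\tau\otimes\mathrm{id})\Delta(b)$$
for $b=\pi(w_{\mathbf{gh}})$. By density this holds on all of $\pi(A)$. So $\tau$ restricts to the Haar state, and $\mu=\mu^1$. ∎

## 5. Commutativity is necessary

This section is not needed for the theorem. Families satisfying (W) are called *nice error bases*, and they also exist for some non-abelian groups [9]. The model is still defined for them. Only Step 3 of Section 3 used commutativity, and the same method shows that this hypothesis cannot be dropped.

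**Proposition.** *Suppose that (W) holds and $G$ is not abelian. Then for every $r\ge1$, the third moment of $\mu^r$ is strictly less than $\int_E|\mathrm{Tr}\,x|^6\,dx$.*

*Proof.* Take $p=3$, and let $Q=RR^*$ be the projection of Step 2. By (1), Step 1 and $0\le PQP\le1$, the third moment is
$$\mathrm{Tr}\big((PQP)^r\big)\le\mathrm{Tr}(PQP)=\mathrm{Tr}\,P-\|(1-Q)P\|_{\mathrm{HS}}^2 .$$
It therefore suffices to find an invariant tensor outside the range of $Q$.

Define $\eta\in M_n^{\otimes3}$ by $\langle\eta,a\otimes b\otimes c\rangle=\mathrm{tr}(abc)$. This tensor is invariant. Choose $g,h\in G$ with $gh\ne hg$, and put $\mathbf k=(g,h,(gh)^{-1})$. Then $|\langle\eta,W_{\mathbf k}\rangle|=1$ by (W). But $k_3k_2k_1=(gh)^{-1}hg\ne e$, so $\mathbf k$ is not closed. Hence $Q\eta\ne\eta$. ∎
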